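\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\IQ}{I_{\mathbb Q}}
\newcommand{\ML}{Martin-L\"of}
\newcommand{\Halt}{\emptyset'}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Denjoy, Demuth, and Dini}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Denjoy-Young-Saks theorem describes the four Dini derivatives of an arbitrary function at almost every point. Bienvenu, H\"olzl, Miller and Nies studied the effective content of a weaker, two-sided form. We treat the full theorem. For computable functions, it holds exactly at the computably random reals. For Markov computable functions, it holds at a \ML\ random real $z$ if and only if every monotone lower semicomputable function has exactly one supergradient at $z$.

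This condition follows from computable randomness relative to $\Halt$, and it implies that $z$ is a density-one point. It fails at some real that is Schnorr random relative to $\Halt$. Hence none of difference randomness, weak $2$-randomness and Demuth randomness yields the full theorem, although each yields the two-sided form. On the other hand, the full theorem holds for all Markov computable functions at some real that is not \ML\ random. Finally, among the \ML\ random reals, the version for restrictions to effectively closed classes characterizes computable randomness relative to $\Halt$.
\end{abstract}

\maketitle

\section{Introduction}

When an ``almost everywhere'' theorem of analysis is restricted to effectively given objects, it singles out a conull set of reals, and this set is often a randomness class. For example, Brattka, Miller and Nies \cite[Thm.~4.1]{BMN} showed that all computable nondecreasing functions are differentiable at $z$ exactly when $z$ is computably random.

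Continuing work of Demuth, Bienvenu, H\"olzl, Miller and Nies \cite{BHMN} carried out such an analysis for the \emph{Denjoy alternative}. This is the statement that either $f$ is differentiable at $z$, or its upper and lower derivatives at $z$ are $+\infty$ and $-\infty$. They proved the following.
\begin{enumerate}
\item[(a)] The alternative holds at $z$ for all computable functions iff $z$ is computably random \cite[Thm.~5.3]{BHMN}.
\item[(b)] It holds for all Markov computable functions at each difference random real \cite[Thm.~1.7]{BHMN}. It holds for all functions computable on the rationals at each weakly $2$-random real \cite[Thm.~5.4]{BHMN}.
\item[(c)] It holds for all Markov computable functions at some real that is not \ML\ random \cite[Cor.~5.10]{BHMN}.
\end{enumerate}
As they note, the alternative is a shortened form of the Denjoy-Young-Saks theorem, whose full statement concerns one-sided derivatives. We extend (a) and (c) to the full statement. We show that (b) does not extend, and we find the exact condition that replaces it.

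\subsection{The four Dini derivatives}

Throughout, $z$ is an irrational number in $(0,1)$. Nothing is lost by this, since for rational $z$ the function $|x-z|$ violates every form of the theorem. Write $S_f(a,b)=(f(b)-f(a))/(b-a)$. The Dini derivatives are
\begin{align*}
D^+f(z)&=\limsup_{y\downarrow z}S_f(z,y), & D^-f(z)&=\limsup_{y\uparrow z}S_f(y,z),\\
D_+f(z)&=\liminf_{y\downarrow z}S_f(z,y), & D_-f(z)&=\liminf_{y\uparrow z}S_f(y,z),
\end{align*}
where $y$ ranges over the domain of $f$. The pairs $\{D^+,D_-\}$ and $\{D^-,D_+\}$ are called \emph{opposite}.

\begin{definition}
A function $f$ satisfies the \emph{Denjoy relations} at $z$ if its domain accumulates at $z$ from both sides and both of the following hold.
\begin{itemize}
\item Either $D^+f(z)=D_-f(z)\in\R$, or $D^+f(z)=+\infty$ and $D_-f(z)=-\infty$.
\item Either $D^-f(z)=D_+f(z)\in\R$, or $D^-f(z)=+\infty$ and $D_+f(z)=-\infty$.
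\end{itemize}
\end{definition}

This leaves four cases. If both pairs are finite, then $D^+\ge D_+=D^-\ge D_-=D^+$, so $f$ is differentiable at $z$. The Denjoy alternative merges the other three cases into one.

\begin{theorem}[Denjoy, Young, Saks; see {\cite[Ch.~IX]{Saks}}]
Any function from $[0,1]$ to $\R$ satisfies the Denjoy relations almost everywhere.
\end{theorem}

For computable functions, the stronger conclusion needs no additional randomness.

\begin{theorem}\label{thm:comp}
A real $z$ is computably random if and only if every computable $f\colon[0,1]\to\R$ satisfies the Denjoy relations at $z$.
\end{theorem}

\subsection{Markov computable functions}

Let $\IQ=[0,1]\cap\mathbb Q$. A Markov computable function is defined only on the computable reals, and it is continuous there. We may therefore study it through its restriction to $\IQ$. For $f\colon\IQ\to\R$, the upper and lower \emph{pseudo-derivatives} at $z$ are the limit superior and the limit inferior of $S_f(a,b)$, as $b-a\to0$ with $a<z<b$. The two-sided alternative of \cite{BHMN} is stated in terms of these. One-sided derivatives need a value at $z$, and we use the limit of $f$ when there is one.

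\begin{definition}\label{def:full}
A function $f\colon\IQ\to\R$ satisfies the \emph{full Denjoy alternative} at $z$ if one of the following holds.
\begin{itemize}
\item $f$ has a finite limit at $z$, and with this limit as $f(z)$, it satisfies the Denjoy relations at $z$.
\item $f$ has no finite limit at $z$, and its upper and lower pseudo-derivatives at $z$ are $+\infty$ and $-\infty$.
\end{itemize}
We call $z$ \emph{DYS-random} if every Markov computable function satisfies the full Denjoy alternative at $z$.
\end{definition}

When the limit exists, the pseudo-derivatives equal $\max(D^+,D^-)$ and $\min(D_+,D_-)$. So the full alternative implies the two-sided one, and DYS-random reals are DA-random in the sense of \cite{BHMN}.

By a \emph{continuous Markov function} we mean a continuous $F\colon[0,1]\to\R$ whose restriction to the computable reals is Markov computable. For these functions the full alternative consists of the classical Denjoy relations. Our main result follows.

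\begin{theorem}\label{thm:main}
The following are equivalent for a real $z$.
\begin{enumerate}
\item Every function computable on $\IQ$ satisfies the full Denjoy alternative at $z$.
\item $z$ is \ML\ random and DYS-random.
\item $z$ is \ML\ random, and every continuous Markov function satisfies the Denjoy relations at $z$.
\item For every monotone lower semicomputable $g\colon[0,1]\to\R$, the derivatives $D^+g(z)$ and $D_-g(z)$ are finite and equal.
\end{enumerate}
\end{theorem}

A number $L$ is a \emph{supergradient} of $g$ at $z$ if $g(y)\le g(z)+L(y-z)+o(|y-z|)$ as $y\to z$. This amounts to $D^+g(z)\le L\le D_-g(z)$. So (4) says that each such $g$ has exactly one supergradient at $z$.

The next two theorems locate this condition among the familiar randomness notions. Recall that $z$ is a \emph{density-one point} if every effectively closed class containing $z$ has Lebesgue density $1$ at $z$.

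\begin{theorem}\label{thm:bounds}
The conditions of Theorem~\ref{thm:main} hold at every real that is computably random relative to $\Halt$, and also at some $\Delta^0_2$ real. They imply that $z$ is a density-one point.
\end{theorem}

\begin{theorem}\label{thm:incomp}
\leavevmode
\begin{enumerate}
\item Some continuous Markov function has left derivative $+\infty$ at a real that is Schnorr random relative to $\Halt$.
\item Some DYS-random real is not \ML\ random.
\end{enumerate}
\end{theorem}

Thus DYS-randomness is incomparable with \ML\ randomness, difference randomness, weak $2$-randomness, Demuth randomness, and Schnorr randomness relative to $\Halt$. For \ML\ random reals we obtain the following picture, in which the last two implications come from \cite[Thms.~3.2 and~1.7]{BHMN}:
\begin{multline*}
\text{computably random relative to }\Halt\ \longrightarrow\ \text{DYS-random}\ \longrightarrow\ \text{density-one}\\
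\longrightarrow\ \text{Turing incomplete}\ \longrightarrow\ \text{DA-random}.
\end{multline*}

The classical theorem also holds for functions on closed sets, as one sees by interpolating linearly across the gaps. The effective version of this statement matches the top of the picture exactly.

\begin{theorem}\label{thm:rel}
A \ML\ random real $z$ is computably random relative to $\Halt$ if and only if, for every continuous Markov function $F$ and every effectively closed class $E$ containing $z$, the restriction $F\uh E$ satisfies the Denjoy relations at $z$.
\end{theorem}

\subsection{Discussion}

The two forms of the theorem differ for the following reason. A two-sided bound on the slopes at $z$ compares values of $f$ at rationals with each other, so it is an effectively closed condition on $z$. A one-sided bound compares them with the limit $f(z)$, which can keep changing as more values of $f$ are enumerated. What remains effective is the running supremum of $f$, and this function is only lower semicomputable.

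The closest earlier work is \cite{BHMN}. Passing to a running supremum is a classical device, used there in the proof of Theorem~5.4. Our proof of Theorem~\ref{thm:incomp}(2) uses the forcing from their Theorem~5.9, which goes back to Schnorr. Demuth \cite{Demuth} initiated the effective study of the Denjoy relations. We rely on \cite{KNP} and \cite{BHMN} for his results. These accounts give the two-sided form, and Theorem~\ref{thm:comp} may well be implicit in his constructive papers. Building Markov computable functions from small covers of the computable reals is a standard technique of that school; see \cite{KNP}. The sparse coding in Theorem~\ref{thm:incomp}(1) is in the spirit of the separation of Schnorr from computable randomness in \cite{NST}. Differentiability for the smaller class of monotone functions with left-c.e.\ increments is characterized in \cite{MNZ}.

Two questions remain open. We do not characterize the DYS-random reals that fail to be \ML\ random. We also do not know whether condition (4) forces every monotone lower semicomputable function to be differentiable at $z$.

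\section{Preliminaries: notation and randomness notions}

\subsection{Basic notation}\label{ss:notation}

We write $\lambda$ for Lebesgue measure, $Z$ for the binary expansion of $z$, and $I_\sigma$ for the closed dyadic interval given by a string $\sigma$. For an interval $J$, let $S_f(J)$ be the slope of $f$ between its endpoints, and let $CJ$ be the concentric interval of length $C|J|$.

A closed set $E$ containing $z$ is \emph{non-porous} at $z$ if $\dist(y,E)=o(|y-z|)$ as $y\to z$. This is equivalent to \cite[Def.~1.4]{BHMN}. In this case $E$ has points on both sides of $y$ at distance $o(|y-z|)$. If $\dist(\cdot,E)$ is differentiable at $z\in E$, then its derivative is $0$, so $E$ is non-porous at $z$.

The Denjoy relations are equivalent to the implication
\begin{equation}\label{eq:one}
D_-f(z)>-\infty\ \Longrightarrow\ D^+f(z)=D_-f(z)\in\R
\end{equation}
together with its three images under $f\mapsto-f$ and the reflection $x\mapsto1-x$. All our classes of functions $f$, and all our hypotheses on $z$, are invariant under these maps. So it will suffice to prove \eqref{eq:one}. After adding an integer multiple of $x$ to $f$, we may assume in \eqref{eq:one} that $D_-f(z)>1$.

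\subsection{Randomness notions}

We follow \cite{DH}. A \emph{martingale} is a nonnegative function $M$ on strings with $2M(\sigma)=M(\sigma0)+M(\sigma1)$. It \emph{succeeds} on $z$ if it is unbounded along $Z$. The real $z$ is \emph{computably random} if no computable martingale succeeds on it, and it suffices to consider rational-valued martingales.

A \ML\ random real lies in only finitely many members of any uniformly c.e.\ sequence of open sets with summable measures. A \emph{Schnorr test} is a \ML\ test whose components have uniformly computable measure. Since $\Halt$ computes the measure of an effectively open set from an index, Schnorr randomness relative to $\Halt$ implies both weak $2$-randomness and Demuth randomness. Each of these implies difference randomness, that is, \ML\ randomness together with Turing incompleteness.

\section{Preliminaries: computable analysis}

Let $\R_c$ be the set of computable reals in $[0,1]$. A function $f\colon\R_c\to\R$ is \emph{Markov computable} if from an index of a Cauchy name for $x$ one can compute an index of a Cauchy name for $f(x)$. A function is \emph{computable on $\IQ$} if $f(q)$ is computable uniformly in $q\in\IQ$. Markov computable functions have this property.

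A function $g$ is \emph{lower semicomputable} if the sets $\{g>p\}$ are effectively open uniformly in rationals $p$. A bounded such $g$ is the pointwise limit of a nondecreasing computable sequence of functions on $[0,1]$; see \cite[Lemma~4.4]{BHMN}. If $g$ is continuous, the convergence is uniform by Dini's theorem.

We use three further facts.
\begin{enumerate}
\item[(F1)] (Ce\u{\i}tin \cite{Ceitin}; see \cite[Section~4]{BHMN}.) If $f$ is Markov computable, there is a c.e.\ set of pairs $(J,J')$ of rational open intervals with $f(J\cap\R_c)\subseteq J'$, such that each $x\in\R_c$ lies in $J$ for pairs with $J'$ arbitrarily short.
\item[(F2)] (\cite[Thm.~4.2]{FKNS}.) If $z$ is not computably random, then some computable Lipschitz function is not differentiable at $z$. This relativizes to any oracle.
\item[(F3)] (\cite[Prop.~5.4]{BGKNT}; see \cite[Section~2.4]{MNZ}.) An effectively closed class has upper density $1$ at each of its \ML\ random members.
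\end{enumerate}

\subsection*{A uniform version of Lebesgue's theorem}

The next lemma is essentially the theorem of \cite{BMN}. We give a proof because we need it uniformly, for discontinuous functions, and with access to dyadic values only. The use of porosity here follows an idea of Nies \cite{Nies}.

\begin{lemma}\label{lem:leb}
Let $g\colon[0,1]\to\R$ be nondecreasing. Uniformly in an oracle for approximations to $g$ at the dyadic rationals, one can compute a martingale with initial capital at most $1$ that succeeds on every $z$ at which $g$ is not differentiable.
\end{lemma}

\begin{proof}
We describe countably many martingales $N_i$, indexed by rational parameters, such that one of them succeeds on each such $z$. Then $\sum_i2^{-i-1}N_i/(1+N_i(\emptyset))$ is as required. The first is $M(\sigma)=S_g(I_\sigma)$. So suppose that $M$ is bounded along $Z$.

\emph{Case 1. $M$ diverges along $Z$.} Choose rationals $p<p'<q'<q$ strictly between its lower and upper limits. The oracle decides sets of strings $A,B$ with
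\[
\{M<p\}\subseteq A\subseteq\{M<p'\},\qquad \{M>q\}\subseteq B\subseteq\{M>q'\}.
\]
Start with capital $p'$ and wait for a string in $A$. Then copy the increments of $M$ until a string in $B$ is reached, and repeat. The capital stays nonnegative, and it gains at least $q'-p'$ in each of infinitely many rounds along $Z$.

\emph{Case 2. $M$ converges to $L$ along $Z$.} We claim that for some rational $\eps>0$ and integer $C\ge1$, infinitely many dyadic intervals $J$ satisfy
\begin{equation}\label{eq:holes}
z\in CJ\quad\text{and}\quad|S_g(J)-L|>\eps.
\end{equation}
Suppose not, and fix $\eps>0$ and $k\ge2$. Given $y$ near $z$, choose $n$ with $k2^{-n}\le|y-z|<2k2^{-n}$. Each dyadic interval $J$ of length $2^{-n}$ that meets the segment from $z$ to $y$ has $z\in(4k+3)J$. So its slope is within $\eps$ of $L$, provided that $y$ is close enough to $z$. Approximating the segment by such intervals from inside and outside, we get by monotonicity
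\[
(L-\eps)(1-2/k)\le S_g(z,y)\le(L+\eps)(1+2/k).
\]
Hence $g'(z)=L$, contrary to assumption.

Using a rational approximation to $L$ and a bound on lengths, the oracle decides a set $H$ of dyadic intervals that includes almost all $J$ with $|S_g(J)-L|>\eps$, but no $J$ containing $z$. Let $H^*$ be the set of maximal members of $H$. It is decidable in the oracle, and its members have disjoint interiors. A member of $H^*$ has positive distance from $z$, so it contains only finitely many $J$ satisfying \eqref{eq:holes}. Therefore $z\in CJ$ for infinitely many $J\in H^*$. Put
\[
w_n=C+\sum_{J\in H^*,\ |J|\ge2^{-n}}(1_{CJ}-C\,1_J),\qquad N(\sigma)=\lim_n2^{|\sigma|}\int_{I_\sigma}w_n.
\]
The term for $J$ has integral $0$ over $I_\sigma$ unless $CJ$ contains an endpoint of $I_\sigma$. There are at most $2(C+1)$ such $J$ of length $2^{-n}$, and each contributes at most $C2^{-n}$ to the integral. So the limit is effective. By disjointness, $w_n\ge\sum_{J\in H^*,\,|J|\ge2^{-n}}1_{CJ}$ almost everywhere. Thus $N$ is a martingale. It tends to infinity along $Z$, because $z$ is interior to infinitely many $CJ$.
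\end{proof}

\subsection*{Continuous Markov functions with prescribed values}

\begin{lemma}\label{lem:cover}
Every \ML\ random $z$ belongs to an effectively closed class $P$ that has no computable member and is non-porous at $z$.
\end{lemma}

\begin{proof}
Let $r_e$ be the rational output by the $e$th partial computable function on input $2e+1$, if there is one, and let $V_e=(r_e-4^{-e},r_e+4^{-e})$. Each computable real has infinitely many indices, so it lies in infinitely many $V_e$. Since $z$ is \ML\ random, there is $k\ge1$ such that $|z-r_e|\ge2^{-e}$ whenever $e\ge k$ and $r_e$ is defined.

Let $P=[0,1]\smallsetminus\bigcup_{e\ge k}V_e$. Then $z\in P$. If $e\ge k$ and $V_e$ meets $(z-\beta,z+\beta)$, then $2^{-e}<2\beta$. These $V_e$ have total length at most $11\beta^2$, so $P$ is non-porous at $z$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $P$ be a nonempty effectively closed class with no computable member. Let $(g_n)$ be a computable sequence of functions on $[0,1]$ converging uniformly to $g$. Then some continuous Markov function $F$ agrees with $g$ on $P$. If $g_n\le g$ for all $n$, we can also have $F\le g$.
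\end{lemma}

\begin{proof}
Write $P=\bigcap_nP_n$, where $(P_n)$ is a computable decreasing sequence of finite unions of closed rational intervals. Let $\theta_n(x)=\max(0,1-n\dist(x,P_n))$. These functions are uniformly computable and nonincreasing in $n$. Also $\theta_0=1$, and $\theta_n=1$ on $P$. Let $F=g$ on $P$, and let
\[
F(x)=\sum_n\bigl(\theta_n(x)-\theta_{n+1}(x)\bigr)g_n(x)\qquad(x\notin P).
\]
From a Cauchy name for $x\notin P$ we can find $N$ with $N\dist(x,P_N)>1$. On a neighborhood of $x$, the sum is then a convex combination of $g_0,\dots,g_{N-1}$. So $F$ is continuous off $P$ and Markov computable on $\R_c$. If every $g_n\le g$, then $F\le g$. Finally, for all $x$ and $N$,
\[
|F(x)-g(x)|\le(1-\theta_N(x))\sup_n\|g_n-g\|_\infty+\sup_{n\ge N}\|g_n-g\|_\infty.
\]
This gives continuity at the points of $P$.
\end{proof}

\section{Effective forms of the full Denjoy-Young-Saks theorem}

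\subsection{Characterizing computable randomness via the Denjoy relations}

Suppose that $f\colon\IQ\to\R$ has a finite limit $f(z)$ at $z$, and that $D_-f(z)>1$. Fix rationals $r\in(0,z)$ and $B>f(z)$ such that
\begin{equation}\label{eq:left}
f(a)\le f(z)-(z-a)\qquad\text{for all }a\in\IQ\cap[r,z).
\end{equation}
The \emph{envelope} of $f$ is the nondecreasing function
\[
g(x)=\min\Bigl(B,\ \sup\bigl(\{f(r)\}\cup\{f(a)\colon a\in\IQ,\ r\le a<x\}\bigr)\Bigr).
\]
If $f$ is computable on $\IQ$, then $g$ is lower semicomputable.

\begin{lemma}\label{lem:env}
If $D^+g(z)=D_-g(z)\in\R$, then $D^+f(z)=D_-f(z)\in\R$.
\end{lemma}

\begin{proof}
We have $g(z)=f(z)$, and the cut-off at $B$ has no effect near $z$. If $a<y$ are near $z$ and $a$ is rational, then $f(a)\le g(y)$. Letting $y\downarrow a$, we see that a bound $g(y)\le g(z)+K(y-z)$ on either side of $z$ passes to $f$. Hence $D^+f(z)\le D^+g(z)$ and $D_-f(z)\ge D_-g(z)$.

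Conversely, let $K>0$ and let $\delta>0$ be small. If $f(a)\le f(z)+K(a-z)$ for all rationals $a\in(z,z+\delta)$, then $g$ obeys the same bound there, by \eqref{eq:left}. If the bound holds for all rationals $a\in(z-\delta,z)$, then for $y$ in this interval \eqref{eq:left} gives
\[
g(y)\le\max\bigl(f(z)-\delta,\ f(z)+K(y-z)\bigr).
\]
The second term is the larger one when $y$ is close to $z$.

Thus $D_-g(z)=D_-f(z)>1$ and $D^+g(z)=\max(D^+f(z),0)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $z$ be computably random, and let $f$ be computable with $D_-f(z)>1$. By continuity, its Dini derivatives may be taken along $\IQ$. For $x\ge r$ its envelope equals $\min(B,\max_{[r,x]}f)$, so the envelope is computable. It is differentiable at $z$ by Lemma~\ref{lem:leb}, and Lemma~\ref{lem:env} gives \eqref{eq:one}.

If $z$ is not computably random, the Lipschitz function from (F2) has finite Dini derivatives at $z$ that are not all equal. This violates the Denjoy relations.
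\end{proof}

\subsection{Monotone lower semicomputable functions decide the full alternative}

If $z$ is left-c.e., then $\max(x,z)$ is a continuous monotone lower semicomputable function with $D^+\ne D_-$ at $z$. If $z$ is right-c.e., the same is true of $\max(-x,-z)$. So condition (4), even for continuous $g$ only, implies that
\begin{equation}\label{eq:nce}
z\text{ is neither left-c.e.\ nor right-c.e.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(4) $\Rightarrow$ (1): Let $f$ be computable on $\IQ$. If $f$ has a finite limit at $z$, then (4) applied to the envelope gives \eqref{eq:one}, by Lemma~\ref{lem:env}. It remains to show that $f$ has a finite limit whenever its lower pseudo-derivative exceeds $-\infty$. The case of the upper pseudo-derivative then follows by passing to $-f$.

A c.e.\ set of rationals cannot accumulate at $z$ from just one side. Otherwise $z$ would be the supremum or the infimum of its intersection with a rational interval, contrary to \eqref{eq:nce}. Apply this to the sets $\{f>p\}$ and $\{f<p\}$ for rational $p$. We find that the left and right upper limits of $f$ at $z$ have a common value $\alpha$, and the left and right lower limits have a common value $\beta$.

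By hypothesis there is $K$ such that $f(a)\le f(b)+K(b-a)$ for all rationals $a<z<b$ near $z$. Fixing $b$ gives $\alpha<\infty$, and fixing $a$ gives $\beta>-\infty$. Letting both tend to $z$ gives $\alpha\le\beta$. So the limit exists and is finite.

\smallskip
(1) $\Rightarrow$ (2): Only \ML\ randomness needs proof. Suppose that a \ML\ test $(U_n)$ captures $z$. Then $g(x)=\sum_n\lambda(U_n\cap[0,x])$ is continuous and lower semicomputable, and $g'(z)=+\infty$. Choose a computable sequence $g_n\uparrow g$, and an effective list $(q_n)$ of $\IQ$ without repetitions. Put $f(q_n)=g_n(q_n)$. Then $f\le g$, and $f$ has limit $g(z)$ at $z$ by uniform convergence. Hence $D_-f(z)=+\infty$, contrary to (1).

\smallskip
(2) $\Rightarrow$ (3): The Dini derivatives of a continuous function may be taken along $\IQ$.

\smallskip
(3) $\Rightarrow$ (4): By reflection, it suffices to treat nondecreasing $g$.

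\emph{Step 1: continuous $g$.} Take $P$ from Lemma~\ref{lem:cover}. By Lemma~\ref{lem:realize}, there is a continuous Markov function $F\le g$ that agrees with $g$ on $P$, and in particular at $z$. Hence $D^+F(z)\le D^+g(z)$ and $D_-F(z)\ge D_-g(z)\ge0$.

For $y$ near $z$, choose $y'\in P$ with $y\le y'\le y+o(|y-z|)$. Then $F(y')=g(y')\ge g(y)$. This gives
\begin{align*}
S_F(z,y')&\ge(1-o(1))S_g(z,y)&&\text{if }y>z,\\
S_F(y',z)&\le(1+o(1))S_g(y,z)&&\text{if }y<z.
\end{align*}
So $D^+F(z)=D^+g(z)$ and $D_-F(z)=D_-g(z)\ge0$. The Denjoy relations for $F$ now yield (4) for $g$. In particular, \eqref{eq:nce} holds.

\smallskip
Now let $g$ be any nondecreasing lower semicomputable function. We may assume that $g\ge0$. Such a function is left continuous. It is also right continuous at $z$: otherwise $\{g>p\}=(z,1]$ for some rational $p$, and $z$ would be right-c.e. For integers $K\ge1$, define
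\[
g^K(x)=\sup_{y\in[0,1]}\bigl(g(y)-K\max(y-x,0)\bigr).
\]
This function is nondecreasing and $K$-Lipschitz, and $g\le g^K\le g(1)$. By left continuity we may restrict $y$ to the rationals, so $g^K$ is lower semicomputable uniformly in $K$.

\emph{Step 2: $D^+g(z)<\infty$.} Suppose otherwise. For each $K$ there is $y_0>z$ with $g(y_0)-K(y_0-z)>g(z)$. As $g$ is continuous at $z$, there is $\delta>0$ such that, for $x$ close to $z$, the term for $y_0$ exceeds all terms with $y<z+\delta$. Hence $g^K$ is linear with slope $K$ near $z$. The function $\sum_KK^{-2}g^K$ is continuous, nondecreasing and lower semicomputable. Its derivative at $z$ is $+\infty$, because $\sum_K1/K$ diverges. This contradicts Step 1.

\emph{Step 3: $D^+g(z)=D_-g(z)$.} By Step 2 and boundedness, there is $K_0$ with $g(y)\le g(z)+K_0(y-z)$ for all $y\ge z$. For $K>K_0$ we have $g^K(z)=g(z)$. Step 1 and $g\le g^K$ then give
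\[
D^+g(z)\le D^+g^K(z)=D_-g^K(z)\le D_-g(z).
\]
Suppose that $D^+g(z)<p<q<D_-g(z)$, and take $K>\max(K_0,q)$. Let $\varphi$ be the continuous function with $\varphi(z)=g(z)$ that has slope $q$ to the left of $z$ and slope $p$ to the right. Choose $\delta>0$ with $g\le\varphi$ on $[z-\delta,z+\delta]$.

Consider the terms defining $g^K(x)$ for $x$ close to $z$. Those with $|y-z|\le\delta$ are at most $\varphi(x)$, since $\varphi$ is nondecreasing and $K$-Lipschitz. Those with $y<z-\delta$ are at most $g(z-\delta)\le\varphi(x)$. Those with $y>z+\delta$ are at most
\[
g(z)-(K-K_0)\delta+K(x-z)\le\varphi(x).
\]
So $g^K\le\varphi$ near $z$. Hence $D^+g^K(z)\le p<q\le D_-g^K(z)$, again contradicting Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The values of a lower semicomputable function at dyadic rationals are uniformly left-c.e., and so uniformly $\Halt$-computable. By Lemma~\ref{lem:leb}, condition (4) holds at every real that is computably random relative to $\Halt$.

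Next, list effectively all lower semicomputable functions $u_e\colon[0,1]\to[0,1]$. The functions $\sup_{y\le x}u_e(y)$ and $\sup_{y\ge x}u_e(y)$ are monotone, and their values at dyadic rationals are uniformly left-c.e. Up to an affine change of values, every monotone lower semicomputable function is among them. Apply Lemma~\ref{lem:leb} to the former and to the negatives of the latter, and take a weighted sum of the resulting martingales. Add a computable martingale that succeeds on all eventually periodic sequences. The result is a single $\Halt$-computable martingale. Choosing successive bits so that it rises by at most $2^{-n}$ at step $n$, we obtain a $\Delta^0_2$ irrational satisfying (4).

Finally, assume (4), and let $E$ be an effectively closed class containing $z$. Both $g(x)=\lambda([0,x]\smallsetminus E)$ and $g(1)-g(x)=\lambda([x,1]\smallsetminus E)$ are monotone and lower semicomputable. So $D^+g(z)=D_-g(z)$ and $D_+g(z)=D^-g(z)$, and $g$ is differentiable at $z$. This means that the density of $E$ at $z$ exists. Since $z$ is \ML\ random, the density is $1$ by (F3).
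\end{proof}

\subsection{Schnorr randomness relative to $\Halt$ does not yield the Denjoy relations}

We spread small masses periodically over $[0,1]$. Refining the period only increases the distribution function. A lower semicomputable function can therefore place each mass at a scale that is known only in the limit.

\begin{proof}[Proof of Theorem~\ref{thm:incomp}(1)]
Let $V_{j,n}$ be the set of reals whose binary digits in positions $n,\dots,n+j-1$ all equal $1$, where positions are counted from $0$. Let $h_{j,n}(x)=\lambda(V_{j,n}\cap[0,x])$. With $a=2^{-j}$ and $\rho_j(t)=\max(at,-(1-a)t)$, a calculation on one period shows that
\[
h_{j,n}(x)=ax-\min_{d\in2^{-n}\mathbb Z}\rho_j(x-d).
\]
Thus $h_{j,n}$ is nondecreasing in $n$, and it converges uniformly to $h_{j,\infty}(x)=ax$.

Let $W_e$ be the $e$th c.e.\ set. For $j=\langle e,k\rangle$, put
\[
n_j=\sup\bigl(\{0\}\cup\{m\colon\langle j,m\rangle\in W_e\}\bigr)\in\N\cup\{\infty\},
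\]
and let $g=\sum_jh_{j,n_j}$. This function is continuous and nondecreasing. It is lower semicomputable because the $n_j$ are approximated from below. If an irrational $z$ lies in $V_{j,n_j}$ for infinitely many $j$ with $n_j<\infty$, then each of the corresponding summands has slope $1$ near $z$. In this case $g'(z)=+\infty$.

\medskip
\noindent\emph{Claim 1.} For each $\Halt$-computable $u\colon\N\to\N$, infinitely many $j$ satisfy $u(j)\le n_j<\infty$.

\noindent\emph{Subproof.} Let $u(j,s)$ be a computable approximation to $u(j)$. Choose $e$ with $W_e=\{\langle j,u(j,s)\rangle\colon j,s\in\N\}$. Every $j=\langle e,k\rangle$ is as required. \hfill$\Diamond$

\medskip
Let $u_1,u_2,\dots$ list, non-effectively, all nondecreasing $\Halt$-computable functions. Using Claim 1, choose recursively $j_1<j_2<\cdots$ such that, with $L_i=j_1+\dots+j_i$,
\[
\max_{k\le i}u_k(2L_i)\le n_{j_i}<\infty.
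\]
The list includes the constant functions, so $n_{j_i}\to\infty$. Let $A=\bigcup_i[n_{j_i},n_{j_i}+j_i)\subseteq\N$. Let $\nu$ be the probability measure on Cantor space under which the bits with positions in $A$ equal $1$, and the other bits are independent and unbiased.

\medskip
\noindent\emph{Claim 2.} $\nu$-almost every sequence is Schnorr random relative to $\Halt$.

\noindent\emph{Subproof.} Let $(U_n)$ be a Schnorr test relative to $\Halt$. Compute from $\Halt$ clopen sets $U_{n,m}$, increasing in $m$ with union $U_n$, such that $\lambda(U_n\smallsetminus U_{n,m})\le2^{-m}$. Put
\[
C_m=U_{m,m}\cup\bigcup_{n\le m}(U_{n,m+1}\smallsetminus U_{n,m}).
\]
Then $\lambda(C_m)\le(m+2)2^{-m}$. Each member of $U_n$ lies in some $C_m$ with $m\ge n$, so each member of $\bigcap_nU_n$ lies in infinitely many $C_m$. There is $k$ such that, for all $m$, membership in $C_m$ depends only on the first $u_k(m)$ bits.

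Given $m$, let $i$ be largest with $n_{j_i}<u_k(m)$, if there is such an $i$. At most $L_i$ elements of $A$ are below $u_k(m)$. If $i\ge k$, then $u_k(2L_i)\le n_{j_i}<u_k(m)$, so $L_i<m/2$. In all cases, at most $L_k+m/2$ elements of $A$ are below $u_k(m)$. Therefore
\[
\nu(C_m)\le2^{L_k+m/2}(m+2)2^{-m}.
\]
By the Borel--Cantelli lemma, $\nu(\bigcap_nU_n)=0$. There are only countably many tests. \hfill$\Diamond$

\medskip
So some real $z$ is Schnorr random relative to $\Halt$ and lies in every $V_{j_i,n_{j_i}}$. It is \ML\ random, and $g'(z)=+\infty$. Lemmas~\ref{lem:cover} and~\ref{lem:realize} give a continuous Markov function $F\le g$ with $F(z)=g(z)$. For $y<z$ we have $S_F(y,z)\ge S_g(y,z)$, so the left derivative of $F$ at $z$ is $+\infty$.
\end{proof}

\subsection{A DYS-random real need not be \ML\ random}

Call $L\subseteq[0,1]$ a \emph{computable tree class} if it is the set of reals represented by the paths of a nonempty computable binary tree without dead ends. Such a class has computable members, and $\dist(\cdot,L)$ is computable. Theorem~\ref{thm:incomp}(2) follows from the next two lemmas.

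\begin{lemma}\label{lem:generic}
There is a computably random real $z$ that is not \ML\ random and has the following property.
\begin{enumerate}
\item[$(*)$] Every effectively closed class containing $z$ includes a computable tree class containing $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite[Thm.~5.9]{BHMN}, use conditions $(\sigma,M,q)$, where $M$ is a computable rational-valued martingale, $q$ is rational, and $M(\sigma)<q$. The tree $T$ of such a condition consists of the strings $\tau$ comparable with $\sigma$ such that $M(\eta)<q$ whenever $\sigma\preceq\eta\preceq\tau$. It is computable and has no dead ends. We interleave countably many steps of three kinds, each of which shrinks the tree.

Given a computable rational-valued martingale $N$, replace $M$ by $M+\delta N$, where $\delta>0$ is a rational with $M(\sigma)+\delta N(\sigma)<q$. Then $N$ is bounded on every path.

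Given $c\in\N$, extend $\sigma$ along a computable path of $T$ to a string $\tau$ whose prefix-free complexity is less than $|\tau|-c$.

Given an effectively closed class $E$, ask whether some $\tau\in T$ extending $\sigma$ has $I_\tau\cap E=\emptyset$. If so, replace $\sigma$ by $\tau$. If not, every path of $T$ represents a member of $E$.

The union of the strings $\sigma$ represents the required real.
\end{proof}

\begin{lemma}
Every computably random real with property $(*)$ is DYS-random.
\end{lemma}

\begin{proof}
Let $f$ be Markov computable, and take pairs $(J,J')$ as in (F1). For each $n$, the reals not covered by a pair with $|J'|<2^{-n}$ form an effectively closed class with no computable member. By $(*)$, this class omits $z$. Hence $f$ has a finite limit at $z$.

Suppose that $D_-f(z)>1$, and let $g$ be the envelope of $f$, with parameters $r$ and $B$. By Lemma~\ref{lem:env}, it suffices to show that $g$ is differentiable at $z$.

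Obtain $E$ from $[r,1]$ by removing $J\cap(a,1]$ for every pair $(J,J')$ and every rational $a\in[r,1]$ with $f(a)>\sup J'$. This class is effectively closed, and $z\in E$ by \eqref{eq:left}. If $x\in E$ is computable, then $f(a)\le f(x)$ for all rationals $a\in[r,x)$. As $f$ is continuous at $x$, it follows that $g(x)=\min(B,f(x))$.

By $(*)$, there is a computable tree class $L$ with $z\in L\subseteq E$. Let $T$ be its tree. For a dyadic rational $d$, consider the paths of $T$ that have a prefix $\tau$ with $I_\tau\subseteq[0,d]$. Let $x_d$ be the real given by the rightmost such path, or let $x_d=\min L$ if there is none. The reals $x_d\in L$ are uniformly computable and nondecreasing in $d$. So $h(d)=g(x_d)=\min(B,f(x_d))$ is uniformly computable and nondecreasing. Extend $h$ to a nondecreasing function on $[0,1]$. By Lemma~\ref{lem:leb}, both $h$ and $x+\dist(x,L)$ are differentiable at $z$. In particular, $L$ is non-porous at $z$.

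If $d<x<d'$, where $x\in L$ and $d,d'$ are dyadic, then $x_d\le x\le x_{d'}$. Hence $h(d)\le g(x)\le h(d')$. Taking $x=z$ gives $g(z)=h(z)$. For $y$ near $z$, choose points $d<x<y<x'<d'$, all within $o(|y-z|)$ of $y$, with $x,x'\in L$ and $d,d'$ dyadic. Then
\[
h(d)\le g(x)\le g(y)\le g(x')\le h(d').
\]
Therefore $g(y)=g(z)+h'(z)(y-z)+o(|y-z|)$.
\end{proof}

\subsection{Restrictions to effectively closed classes characterize computable randomness relative to $\Halt$}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Suppose that $z$ is computably random relative to $\Halt$. Let $F$ be a continuous Markov function, and let $E\ni z$ be effectively closed. We may assume that $0,1\in E$. The oracle $\Halt$ decides whether $E$ meets a closed rational interval, so it computes $\dist(\cdot,E)$. By Lemma~\ref{lem:leb}, $E$ is non-porous at $z$. In particular, it accumulates at $z$ from both sides.

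Let $G$ agree with $F$ on $E$ and be linear on the closure of each gap of $E$. We check that $G$ is $\Halt$-computable. Given a rational $\eps>0$, the oracle finds $K$ such that $|F(x)-F(y)|\le\eps+K|x-y|$ for all $x,y$. Such a $K$ exists by uniform continuity, and the condition is $\Pi^0_1$ because it can be tested on rationals. Then $|G(x)-G(y)|\le3\eps+K|x-y|$ for all $x,y$. For a rational $q$, the oracle decides whether $q\in E$, and if not, it computes the endpoints of the gap around $q$. So it also computes $G(q)$.

The proof of Theorem~\ref{thm:comp} relativizes, so $G$ satisfies the Denjoy relations at $z$. If $y$ lies in a gap $(u,v)$ of $E$, then $S_G(z,y)$ is between $S_F(z,u)$ and $S_F(z,v)$. Moreover, $u,v\to z$ as $y\to z$. Hence $G$ and $F\uh E$ have the same Dini derivatives at $z$.

Conversely, suppose that $z$ is \ML\ random but not computably random relative to $\Halt$. By (F2), some $\Halt$-computable Lipschitz function $G$ is not differentiable at $z$. The oracle computes rational piecewise linear functions $G_k$ with $\|G_k-G\|_\infty\le2^{-k}$. Let $G_{k,s}$ be a computable approximation to $G_k$. Put $g_s=G_{k,s}$ for the largest $k\le s$ such that $\|G_{i,s}-G_{k,s}\|_\infty\le2^{-i+1}$ for all $i\le k$. For each $m$ we have $\|g_s-G_m\|_\infty\le2^{-m+1}$ for all large $s$, so $g_s\to G$ uniformly.

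Take $P$ from Lemma~\ref{lem:cover}. By Lemma~\ref{lem:realize}, some continuous Markov function $F$ agrees with $G$ on $P$. Since $G$ is Lipschitz and $P$ is non-porous at $z$, the Dini derivatives of $F\uh P$ at $z$ are those of $G$. They are finite and not all equal, so the Denjoy relations fail.
\end{proof}

\subsection{What remains true at difference random reals}

We close with a part of the full theorem that does hold under the hypothesis of~(b).

\begin{proposition}
Let $z$ be difference random, and let $f$ be Markov computable with a finite limit at $z$. If two Dini derivatives of $f$ at $z$ that are not opposite are finite, then all four are equal.
\end{proposition}

\begin{proof}
If both are upper derivatives, or both are lower derivatives, then a pseudo-derivative is finite and \cite[Thm.~1.7]{BHMN} applies. By symmetry, it remains to treat the case that $D^+f(z)$ and $D_+f(z)$ are finite.

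Choose rationals $K>0$ and $s\in(z,1)$ with $|f(b)-f(z)|\le K(b-z)$ for all rationals $b\in(z,s]$. The class
\[
E=\bigl\{x\in[0,s]\colon|f(b)-f(b')|\le K(b+b'-2x)\text{ for all }b,b'\in\IQ\cap(x,s]\bigr\}
\]
is effectively closed and contains $z$. By \cite[Lemma~3.8]{BHMN}, an effectively closed class is non-porous at each difference random member. So for each rational $a<z$ close to $z$, there is $x\in E$ with $a-(z-a)<x<a$. Taking $b=a$ and letting $b'\downarrow z$, we get $|f(a)-f(z)|\le3K(z-a)$. All four Dini derivatives are therefore finite, and the first case applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKNT} L.~Bienvenu, N.~Greenberg, A.~Ku\v{c}era, A.~Nies, and D.~Turetsky, \emph{Coherent randomness tests and computing the $K$-trivial sets}, J. Eur. Math. Soc. \textbf{18} (2016), 773--812.

\bibitem{BHMN} L.~Bienvenu, R.~H\"olzl, J.~S. Miller, and A.~Nies, \emph{Denjoy, Demuth, and density}, J. Math. Log. \textbf{14} (2014). Numbering follows arXiv:1308.6402.

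\bibitem{BMN} V.~Brattka, J.~S. Miller, and A.~Nies, \emph{Randomness and differentiability}, Trans. Amer. Math. Soc. \textbf{368} (2016), 581--605. Long version: arXiv:1104.4465.

\bibitem{Ceitin} G.~S. Ce\u{\i}tin, \emph{Algorithmic operators in constructive complete separable metric spaces} (Russian), Dokl. Akad. Nauk SSSR \textbf{128} (1959), 49--52.

\bibitem{Demuth} O.~Demuth, \emph{The constructive analogue of the Denjoy-Young theorem on derived numbers} (Russian), Comment. Math. Univ. Carolin. \textbf{17} (1976), 111--126.

\bibitem{DH} R.~Downey and D.~Hirschfeldt, \emph{Algorithmic randomness and complexity}, Springer, 2010.

\bibitem{FKNS} C.~Freer, B.~Kjos-Hanssen, A.~Nies, and F.~Stephan, \emph{Algorithmic aspects of Lipschitz functions}, Computability \textbf{3} (2014), 45--61.

\bibitem{KNP} A.~Ku\v{c}era, A.~Nies, and C.~P. Porter, \emph{Demuth's path to randomness}, Bull. Symb. Log. \textbf{21} (2015), 270--305.

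\bibitem{MNZ} K.~Miyabe, A.~Nies, and J.~Zhang, \emph{Using almost-everywhere theorems from analysis to study randomness}, Bull. Symb. Log. \textbf{22} (2016), 305--331.

\bibitem{Nies} A.~Nies, \emph{Differentiability of polynomial time computable functions}, Proceedings of STACS 2014, 602--613.

\bibitem{NST} A.~Nies, F.~Stephan, and S.~A. Terwijn, \emph{Randomness, relativization and Turing degrees}, J. Symbolic Logic \textbf{70} (2005), 515--535.

\bibitem{Saks} S.~Saks, \emph{Theory of the integral}, second ed., Monografie Matematyczne, vol.~7, 1937.

\end{thebibliography}

\end{document}
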